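\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Construction}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{Ex}[thm]{Example}
\newtheorem{Rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Spc}{\mathsf{Spc}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\SH}{\mathsf{SH}}
\newcommand{\Sm}{\mathsf{Sm}}
\newcommand{\Shv}{\mathsf{Shv}}
\newcommand{\Spec}{\operatorname{\mathsf{Spec}}}
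\newcommand{\Sper}{\operatorname{\mathsf{Sper}}}
\newcommand{\map}{\mathsf{Map}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Gal}{\mathsf{Gal}}
\newcommand{\GT}{\widehat{\mathsf{GT}}}
\newcommand{\rR}{r_{\R}}
\newcommand{\rC}{r_{\C}}
\newcommand{\tp}{\mathsf{top}}
\newcommand{\hpi}{\widehat{\pi}}
\newcommand{\hPi}{\widehat{\Pi}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{The uniqueness of the real and complex Betti realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The real and complex Betti realizations are symmetric monoidal functors from motivic spaces to spaces. We characterize them by axioms that mention no topology on the base field. A realization that takes finite \'etale maps to coverings and disconnects $\Gm$ is the real realization at an ordering. Over $\R$ or a number field, a realization that satisfies the covering axiom, an Ehresmann axiom and a dimension axiom, and that has a non-trivial endomorphism, is the complex realization at a real place. Over $\Q$, the $\infty$-category of all realizations satisfying these axioms is the opposite of the orbit category of $\Gal(\C/\R)$, together with a set of isolated objects. Any isolated object would produce a non-Galois element of the Grothendieck--Teichm\"uller group. We also show that complex realization, unlike real realization, is not a localization.
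\end{abstract}
\keywords{Real Betti realization, complex Betti realization, motivic spaces, \'etale fundamental groupoid, Grothendieck--Teichm\"uller group.}

\maketitle
\tableofcontents

\section*{Introduction}

A smooth variety over a subfield $k$ of $\R$ has two classical homotopy types, those of its real and of its complex points. They extend to colimit-preserving, symmetric monoidal functors $\rR,\rC:\Spc(k)\to\Spc$ on motivic spaces \cite{MV,DI}. Motivic constructions are routinely studied through their images under these functors. For instance, Bannwart \cite{Ban} compares the motivic and topological multiplicative Thom spectrum functors under both. The two cases are handled differently there. Real realization has an algebraic description, as the localization for the real-\'etale topology \cite{Bac,ABEH}. Whether complex realization is a localization is recorded as unknown in \cite[\S\S 3--4]{Ban}.\\

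Behind this lies a broader question: can the homotopy type of the complex points be described algebraically at all? \'Etale homotopy theory recovers only its profinite completion, and Galois conjugate varieties can have different fundamental groups \cite{Ser}. The linear analog is far from rigid, since singular cohomology has a whole motivic Galois group of symmetries \cite{Ayo}. One may still hope for a characterization by axioms, up to automorphisms of the field. Gavrilovich \cite{Gav} asks for such a characterization of the topological fundamental groupoid.\\

In this article we give characterizations of this kind for both realizations. A \emph{realization} over a field $k$ is a functor $F:\Spc(k)\to\Spc$ that preserves colimits and finite products. A \emph{punctured line} over a scheme $B$ is a $B$-scheme $\A^1_B\setminus D$, where $D$ is a closed subscheme that is finite \'etale over $B$. We consider three axioms.
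\begin{itemize}[leftmargin=3em]
\item[(C)] \emph{Coverings.} $F$ preserves all pullbacks in $\Sm_k$ of finite \'etale morphisms.
\item[(E)] \emph{Ehresmann.} $F$ preserves all pullbacks in $\Sm_k$ of punctured lines.
\item[(D)] \emph{Dimension.} If $X$ is a smooth affine curve, then $F(X)$ is equivalent to a graph.
\end{itemize}
A realization satisfying all three is called a \emph{Weil realization}, by analogy with mixed Weil cohomologies \cite{CD}. Both $\rR$ and $\rC$ are examples. Each ordering $\alpha$ of $k$ gives a realization $r_\alpha$ (Subsection~\ref{Subsect:ret}), which is $\rR$ when $\alpha$ comes from an embedding into $\R$.

\begin{introthm}[Theorem~\ref{thm:real}]\label{A}
Let $F$ be a realization over any field $k$. If $F$ satisfies {\rm(C)} and $F(\Gm)$ is disconnected, then $F\simeq r_\alpha$ for a unique ordering $\alpha$ of $k$. The space of endomorphisms of $F$ is contractible.
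\end{introthm}

Axiom (C) cannot be dropped, even if $F$ sends all smooth varieties to finite complexes (Example~\ref{ex:exotic}). Our main result is the complex counterpart. It says that $\rC$ is singled out by having any symmetry at all.

\begin{introthm}[Theorem~\ref{thm:complex}]\label{B}
Let $k$ be $\R$ or an algebraic extension of $\Q$. Let $F$ be a Weil realization over $k$ with an endomorphism that is not homotopic to the identity. Then $F\simeq\rC$ for a unique embedding $k\to\R$, and the endomorphism is complex conjugation.
\end{introthm}

Over $\Q$ this leads to a homotopical analog of Ostrowski's theorem. Let $\GT\supseteq\Gal(\Qbar/\Q)$ be the profinite Grothendieck--Teichm\"uller group.

\begin{introthm}[Theorems~\ref{thm:category} and~\ref{thm:GT}]\label{Cthm}
The $\infty$-category of Weil realizations over $\Q$ is equivalent to
\[\mathsf{Orb}(C_2)^{\mathsf{op}}\amalg\mathcal{E},\]
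where the orbits $C_2/C_2$ and $C_2/e$ correspond to $\rR$ and $\rC$, and $\mathcal{E}$ is a set. Every object of $\mathcal{E}$ gives rise to an element of $\GT$ outside $\Gal(\Qbar/\Q)$.
\end{introthm}

Thus, if the conjectural equality $\GT=\Gal(\Qbar/\Q)$ holds, there are exactly two Weil realizations over $\Q$. We have not been able to prove unconditionally that $\mathcal{E}$ is empty. None of the theorems stated here assumes the conjecture. Finally, we answer the question about localizations.

\begin{introthm}[Theorem~\ref{thm:notloc}]\label{Dthm}
The functor $\rC:\Spc(\C)\to\Spc$ is not a localization.
\end{introthm}

Theorem~\ref{A} is deduced from the theorems of Bachmann \cite{Bac} and Asok--Bachmann--Elmanto--Hopkins \cite{ABEH}, which are the closest earlier results. The point is that (C) forces real-\'etale descent. For Theorem~\ref{B}, we identify $F$ with a dense subgroupoid of the \'etale fundamental groupoid, and show that a non-trivial endomorphism is an involution. From its homotopy fixed points we build a morphism $\rR\to F$. Weil restriction turns it into an equivalence $\rC\simeq F$. For the last part of Theorem~\ref{Cthm}, we recover the surface structure on the realizations of punctured lines, and from it the braid group.\\

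Several of these ideas have antecedents. Discrete forms of \'etale fundamental groups appear as \emph{discr\'etifications} in Grothendieck's \cite{Gro}. Detecting real components by involutions is the principle of the real section conjecture, see \cite{Moc}. The determination of the automorphisms of the \emph{profinite} fundamental group functor is the Ihara/Oda--Matsumoto problem, solved by Pop \cite{Pop}. We do not use that result.\\

\textbf{Organization of the article.} Section~\ref{Sect:prelim} collects general facts about realizations and free groups. Section~\ref{Sect:real} proves Theorem~\ref{A}. Section~\ref{Sect:complex} proves Theorem~\ref{B} and the first part of Theorem~\ref{Cthm}, and Section~\ref{Sect:GT} proves the second part. Section~\ref{Sect:loc} proves Theorem~\ref{Dthm} and is independent of the rest. An index of notation is given at the end.\\

\textbf{Conventions and prerequisites}
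\begin{itemize}
\item We work with $\infty$-categories as in \cite{HTT}. We write $\Spc$ and $\Sp$ for spaces and spectra, and $\Sm_k$ for smooth separated $k$-schemes of finite type.
\item Equivalently, a realization is a functor $F:\Sm_k\to\Spc$ that preserves finite products, sends elementary Nisnevich squares to pushouts, and has $F(\emptyset)=\emptyset$ and $F(\A^1)\simeq\ast$. In particular it preserves finite coproducts. Morphisms of realizations are natural transformations.
\item A graph is a CW complex of dimension at most one.
\item We put $T=\A^1\setminus\{0,1\}$. The normal closure of a group element $u$ is $\ncl{u}$.
\end{itemize}

\section{Some prerequisites on realizations}\label{Sect:prelim}

In this section we extend the base field of a realization (Subsection~\ref{Subsect:const}), reduce its study to a simple class of varieties (Subsection~\ref{Subsect:towers}), and separate the real and complex cases (Subsection~\ref{Subsect:Gm}). Subsection~\ref{Subsect:free} lists the group theory used later.

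\subsection{The field of constants}\label{Subsect:const}

\begin{Lemma}\label{lem:const}
Let $F$ and $G$ be realizations over $k$.
\begin{enumerate}[label=(\roman*)]
\item There is a separable algebraic extension $L_F/k$, the \emph{field of constants}, with $F(S)\simeq S(L_F)$ naturally in finite \'etale $k$-schemes $S$. A morphism $F\to G$ induces a $k$-embedding $L_F\to L_G$.
\item A $k$-embedding $\iota:K\to L_F$ determines a realization $F_\iota$ over $K$, functorially in $(F,\iota)$. It has field of constants $L_F$, satisfies $F_\iota(X_K)\simeq F(X)$, and inherits each of {\rm(C)}, {\rm(E)} and {\rm(D)}.
\item Given also $\iota':K\to L_G$, the space of morphisms $F\to G$ that carry $\iota$ to $\iota'$ is $\map(F_\iota,G_{\iota'})$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $S$ be finite \'etale of degree $d$. Its diagonal is open and closed. So the diagonal of $F(S)$ is an inclusion of components, and $F(S)$ is discrete. It has at most $d$ points, as $S^{d+1}$ is the union of its partial diagonals. For $X,Y$ over $S$, the scheme $X\times_SY$ is the preimage of the diagonal in $X\times Y$. Therefore
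\begin{equation}\label{eq:fiberproduct}
F(X\times_SY)\simeq F(X)\times_{F(S)}F(Y).
\end{equation}
On finite \'etale schemes, $F$ is thus a set-valued functor preserving finite limits and finite coproducts. Hence it is pro-represented by a cofiltered system of spectra of fields. This gives (i).

Suppose that $K/k$ is finite. Define $F_\iota(X)$ as the fiber of $F(X)\to F(\Spec K)$ over $\iota$. Then (ii) follows from \eqref{eq:fiberproduct}. The forgetful functor $p_\sharp:\Sm_K\to\Sm_k$ is left adjoint to base change $p^*$, so
\[\map(F,G)\simeq\map(F_\iota\circ p^*,G)\simeq\map(F_\iota,G\circ p_\sharp).\]
Now $G\circ p_\sharp=\coprod_{\iota'}G_{\iota'}$. A map from $F_\iota$ lands in a single summand, since $F_\iota$ preserves the final object. This gives (iii). For general $K$, write $\Sm_K$ as the filtered colimit of the $\Sm_{K'}$ over finite subextensions $K'$, and pass to the limit.
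\end{proof}

For a subfield $k\subseteq K\subseteq L_F$ we write $F_K$ for the realization given by the inclusion.

\subsection{Towers of punctured lines}\label{Subsect:towers}

We use a variant of Artin's good neighborhoods \cite[Exp.~XI]{SGA4}.

\begin{Def}\label{def:tower}
A \emph{tower} is a $k$-scheme $X$ that admits a sequence $X=X_m\to\dots\to X_0=\Spec k$ in which each map is finite \'etale or a punctured line.
\end{Def}

Towers are smooth and affine, and their connected components are towers.

\begin{Lemma}\label{lem:towers}
Let $k$ have characteristic zero.
\begin{enumerate}[label=(\roman*)]
\item The open subschemes of $X\in\Sm_k$ that are towers form a basis of the Zariski topology. If $X$ is a curve, so do those that are finite \'etale over an open subscheme of $\A^1_k$.
\item Every realization is left Kan extended from the full subcategory of towers.
\end{enumerate}
\end{Lemma}
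\begin{proof}
For (i) we induct on $n=\dim X$. It suffices to find a tower neighborhood of a closed point $x$ in a connected affine $X$, with $n\geq1$. By Bertini's theorem, a general linear projection $f:X\to\A^n$ is finite, and is \'etale over $y=f(x)$. So it is \'etale over the complement of a reduced hypersurface $H$ that avoids $y$. Likewise, for a general linear projection $q:\A^n\to\A^{n-1}$, the map $H\to\A^{n-1}$ is finite, and is \'etale over $q(y)$. By induction it is \'etale over a tower neighborhood $B$ of $q(y)$. Then $f^{-1}(q^{-1}(B)\setminus H)$ is the required neighborhood.

For (ii), consider the map of presheaves $\operatorname{colim}_{U\to X}U\to X$, where $U$ runs over towers. It is an equivalence on sections over towers, hence on Zariski stalks by (i). Zariski sheaves on a noetherian scheme of finite dimension are hypercomplete \cite[\S 7.2.4]{HTT}. So the map is a motivic equivalence, and every realization inverts it.
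\end{proof}

Consequently, morphisms out of a realization can be constructed on towers. Equivalences between realizations can also be checked there.

\subsection{The realization of the multiplicative group}\label{Subsect:Gm}

\begin{Prop}\label{prop:Gm}
Let $F$ be a realization over $k$ that satisfies {\rm(C)}. Then $k$ has characteristic zero. If $F(\Gm)$ is disconnected, it is equivalent to $S^0$. If it is connected and {\rm(D)} holds, it is equivalent to $S^1$.
\end{Prop}
\begin{proof}
In characteristic $p$, the Artin--Schreier cover of $\A^1$ would realize to a map of contractible spaces whose fiber has $p$ points. So the characteristic is zero. In the same way, the squaring map shows that $A=F(\Gm)$ is not contractible. A connected graph with abelian fundamental group is equivalent to a point or a circle, which proves the last claim.

The motivic equivalences $\mathrm{SL}_2\simeq\A^2\setminus0\simeq\Sigma(\Gm\wedge\Gm)$ make $W=\Sigma(A\wedge A)$ a connected $H$-space. Take homology with coefficients in a field. As $W$ is a suspension, every reduced class is primitive. For homogeneous reduced classes $x,y$, the primitivity of $xy$ gives $x\otimes y=\pm y\otimes x$. So $\widetilde H_*(W)$, and hence $\widetilde H_*(A)$, has dimension at most one over every field. If $A$ is disconnected, it therefore has two components, both acyclic. An acyclic $H$-space is contractible, so $A\simeq S^0$.
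\end{proof}

We say that $F$ is \emph{of real type} if $F(\Gm)\simeq S^0$, and \emph{of complex type} if $F(\Gm)\simeq S^1$.

\subsection{Recollections on free groups}\label{Subsect:free}

Let $N$ be a free group of finite rank $s$. The facts without a reference can be found in \cite{LS}.
\begin{enumerate}[label=(F\arabic*),leftmargin=3.5em]
\item $N$ is residually finite. Surjective endomorphisms of $N$ and of $\widehat N$ are bijective. Elements of $N$ that are conjugate in $\widehat N$ are conjugate in $N$.
\item (M.~Hall.) A finitely generated subgroup of $N$ that is dense in $\widehat N$ equals $N$.
\item (Nielsen.) The kernel of a surjection from $N$ to a free group of rank $s-1$ is the normal closure of one element. If $s=2$, an automorphism acting trivially on the abelianization is inner.
\item (Magnus.) If $\ncl{u}=\ncl{v}$, then $u$ is conjugate to $v^{\pm1}$.
\item (Karrass--Magnus--Solitar.) If $u$ is not a proper power, every torsion element of $N/\ncl{u^e}$ is conjugate to a power of $u$.
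\item A finitely generated virtually free group acts on a tree without inversions, with finite stabilizers and finite quotient \cite{KPS}. In particular, its quotient by the subgroup generated by all torsion elements is free.
\item An automorphism of $N$ that preserves every conjugacy class is inner \cite{Grs}.
\item A torsion element of a free profinite product is conjugate into a factor \cite{HR}.
\end{enumerate}

\section{Realizations of real type}\label{Sect:real}

We first recall the two theorems on the real-\'etale topology that we need. We then prove Theorem~\ref{A}, and show by an example that it fails without (C).

\subsection{Recollections on the real-\'etale topology}\label{Subsect:ret}

A family of \'etale maps is a real-\'etale cover if it is jointly surjective on real spectra. An \'etale map induces an open map of real spectra. Its image is constructible and compatible with base change \cite[\S1]{Sch}. The space $\Sper k$ of orderings of $k$ is profinite. Let $\rho:S^0\to\Gm$ be given by $-1$.

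\begin{thm}[{\cite[Thm.~35]{Bac}, \cite[Thm.~1.1]{ABEH}}]\label{thm:ret}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The localization $\SH(k)[\rho^{-1}]$ is the real-\'etale localization of $\SH(k)$.
\item The full subcategory of $\Spc(k)$ spanned by the real-\'etale sheaves is equivalent to $\Shv(\Sper k)$.
\end{enumerate}
\end{thm}

Let $\ell:\Spc(k)\to\Shv(\Sper k)$ be the resulting localization. It preserves finite products, since real-\'etale covers are stable under products with smooth schemes. We define $r_\alpha$ as $\ell$ followed by the stalk at $\alpha$.

\begin{Lemma}\label{lem:generate}
In characteristic zero, the real-\'etale topology on $\Sm_k$ is generated by the Nisnevich covers and the finite \'etale maps that are surjective on real spectra.
\end{Lemma}
\begin{proof}
Let $\{V_i\to X\}$ be a real-\'etale cover, and let $A$ be the henselization of $X$ at a point $x$. By compactness, there are finitely many points $v_j$ of the $V_i$ over $x$ such that every ordering of $\kappa(x)$ extends to some $\kappa(v_j)$. The henselizations at the $v_j$ form a finite \'etale $A$-scheme $Y$.

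Every element of $1+\mathfrak m_A$ is the square of a unit. So $\mathfrak m_A$ is convex for every point of $\Sper A$, and every such point specializes to an ordering of $\kappa(x)$. The image of $\Sper Y$ is open, so it is all of $\Sper A$. The scheme $Y$ and the maps from its components to the $V_i$ descend to a Nisnevich neighborhood of $x$. By compactness of the constructible topology, so does the surjectivity. Letting $x$ vary gives a refinement of the required form.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:real}
Let $F$ be a realization over $k$ that satisfies {\rm(C)}, with $F(\Gm)$ disconnected. Then $F\simeq r_\alpha$ for a unique ordering $\alpha$, and $\map(F,F)\simeq\ast$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:Gm}, the characteristic is zero and $F(\Gm)$ is the group $\Z/2$.\\

\textbf{Step 1:} \emph{The stabilization of $F$ inverts $\rho$.} Since $F(\mathbb P^1)\simeq S^1$, the functor $F$ extends to a colimit-preserving, symmetric monoidal functor $\SH(k)\to\Sp$ \cite{Rob}. The Hopf map $\eta$ is the Hopf construction on the multiplication of $\Gm$. Its image is the Hopf construction for $\Z/2$, which has degree $\pm2$. Morel's relation $\eta(2+\eta\rho)=0$ \cite{Mor} now shows that the image of $\rho$ has degree $\pm1$.\\

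\textbf{Step 2:} \emph{$F$ factors through $\ell$.} Let $Y\to X$ be finite \'etale and surjective on real spectra, with \v Cech nerve $Y_\bullet$. By Step 1 and Theorem~\ref{thm:ret}(i), the map $|F(Y_\bullet)|\to F(X)$ is a stable equivalence. So $F(Y)\to F(X)$ is surjective on $H_0$, hence on $\pi_0$. By (C), $F(Y_\bullet)$ is the \v Cech nerve of this map. Therefore $|F(Y_\bullet)|\to F(X)$ is an equivalence.

For any space $Z$, the presheaf $\map(F(-),Z)$ thus satisfies descent for both kinds of covers in Lemma~\ref{lem:generate}. Both kinds are stable under pullback, so it is a real-\'etale sheaf \cite[Cor.~C.2]{Hoy}. Hence $F\simeq F'\circ\ell$, where $F':\Shv(\Sper k)\to\Spc$ preserves colimits and finite products.\\

\textbf{Step 3:} \emph{$F'$ is a stalk.} A clopen subset $U$ satisfies $U\times U=U$, so $F'(U)$ is empty or contractible. Exactly one of $U$ and its complement has non-empty image. So the $U$ with $F'(U)\neq\emptyset$ form an ultrafilter, that is, a point $\alpha$. Both $F'$ and the stalk at $\alpha$ are left Kan extended from the clopen subsets, where they agree. Their values there are empty or contractible, which gives the remaining claims.
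\end{proof}

For $k\subseteq\R$ the theorem applies to $X\mapsto X(\R)$. Evaluating on quadratic extensions shows that $\alpha$ is the induced ordering.

\begin{Ex}\label{ex:exotic}
Let $k=\R$. Fix a smooth projective curve $C$ of genus at least two with a real point. Fix also a finite pointed complex $P$ that is acyclic but not contractible. For connected $X$, let $N(X)$ be the set of dominant maps $X\to C$. It is finite by the de Franchis--Severi theorem. Put
\[F(X)=X(\R)\times P^{N(X)},\]
and extend by coproducts. Given $f:X\to X'$, the coordinate of index $h\in N(X')$ of the image of a point is its coordinate of index $hf$ if $hf$ is dominant, and the base point otherwise.

If $X$ and $Y$ have real points, they are geometrically connected, and finiteness gives $N(X\times Y)=N(X)\amalg N(Y)$. So $F$ preserves products. It agrees with $\rR$ on $\A^1$ and $\Gm$.

Consider a Nisnevich square given by $U\subseteq X$ and $V\to X$, with $X$ connected and $U\neq\emptyset$. Dense open immersions do not change $N$, and \'etale maps induce injections on $N$. After removing the common factor $P^{N(X)}$, the pushout condition reduces to the following claim. For each component $V'$ of $V$, with $W=V'\times_XU$ and $Q=P^{N(V')\setminus N(X)}$, the map
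\[W(\R)\amalg_{W(\R)\times Q}\bigl(V'(\R)\times Q\bigr)\longrightarrow V'(\R)\]
is an equivalence. Its fibers are the joins of $Q$ with the homotopy fibers of $W(\R)\to V'(\R)$. The latter are non-empty and $\Sigma Q\simeq\ast$, so the joins are contractible.

Thus $F$ is a realization with finite values and $F(\Gm)\simeq S^0$, but $F(C)\not\simeq C(\R)$.
\end{Ex}

\section{Realizations of complex type}\label{Sect:complex}

Throughout this section, $F$ is a Weil realization of complex type. We compare it with the \'etale fundamental groupoid in Subsection~\ref{Subsect:etale}. In Subsection~\ref{Subsect:fixed} we extract the real points from an involution of $F$. The main results follow in Subsection~\ref{Subsect:main}.

\subsection{Comparison with the \'etale fundamental groupoid}\label{Subsect:etale}

\begin{Lemma}\label{lem:basic}
The field $L=L_F$ is algebraically closed. If $k=L$, the following hold.
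\begin{enumerate}[label=(\roman*)]
\item If $X$ is connected, so is $F(X)$.
\item For a finite set $S\subset L$, the maps $x-a$ induce an isomorphism $H_1F(\A^1\setminus S)\cong\bigoplus_{a\in S}H_1F(\Gm)$. In particular $F(\A^1\setminus S)$ is a wedge of $|S|$ circles.
\end{enumerate}
\end{Lemma}
\begin{proof}
By Lemma~\ref{lem:const} we may assume $k=L$ throughout.

We first show that $\pi_0F$ inverts dense open immersions $U\subseteq X$. By stratifying, we may assume that the complement is smooth of codimension $c\geq1$. By purity \cite{MV} and Zariski descent, $F(X/U)$ is a pointed colimit of spaces $F(V)_+\wedge S^{2c}$. So it has no reduced homology in degrees at most one, and $H_0F(U)\cong H_0F(X)$.

In particular, the variety of monic separable polynomials of degree $n$ has connected realization. Apply (C) to its cover by the universal root. The fiber over a polynomial with coefficients in $L$ realizes to its set of roots in $L$. All these sets have the same cardinality, which must be $n$. So $L$ is algebraically closed.

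For (i), a dense open subscheme of $X$ is finite \'etale over an open subscheme of affine space. By (C), the set $\pi_0F(X)$ is finite and $X(L)\to\pi_0F(X)$ is onto. Any two points of $X(L)$ lie on the image of a smooth connected curve. So it suffices to treat a smooth projective curve $X$, of genus $g\geq1$ since the rational case is clear. Let $J$ be its Jacobian. The finite group $\pi_0F(J)$ is a quotient of the divisible group $J(L)$, so it is trivial. The unordered configuration space of $g$ points in $X$ is birational to $J$, so its realization is connected. Applying (C) to the ordered configuration space, we find that $\Sigma_g$ acts transitively on $(\pi_0F(X))^g$. Hence $\pi_0F(X)$ is a point.

Part (ii) follows by induction from the Mayer--Vietoris sequence of the cover $\A^1=(\A^1\setminus S')\cup(\A^1\setminus\{a\})$, where $S=S'\amalg\{a\}$, together with (D).
\end{proof}

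\begin{Construction}\label{constr:Pi}
Assume $k=L$. Let $\Pi_F(X)$ be the groupoid with object set $X(L)$ whose morphisms are the homotopy classes of paths in $F(X)$. Let $\hPi(X)$ be the \'etale fundamental groupoid on the same objects. By (C), a finite \'etale map $Y\to X$ realizes to a covering with fiber $Y_x(L)$ over $x$. Path lifting therefore defines a functor
\[\Pi_F(X)\longrightarrow\hPi(X),\]
natural in $X$. We write $\pi_F(X)\to\hpi(X)$ for the map on the automorphism groups of a base point. Its image is dense by Lemma~\ref{lem:basic}(i).
\end{Construction}

\begin{Prop}\label{prop:completion}
Assume $k=L$, and let $X$ be a connected tower. Then $F(X)$ is aspherical. The map $\pi_F(X)\to\hpi(X)$ is injective and is a profinite completion.
\end{Prop}
\begin{proof}
For $X=\A^1\setminus S$, the completion of $\pi_F(X)$ surjects onto $\hpi(X)$. Both are free profinite of rank $|S|$, so the claim follows from (F1). The claim also passes to connected finite \'etale covers.

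Let $Y\to B$ be a punctured line, and assume the claim for $B$. By (E), the space $F(Y)$ is aspherical and
\[1\to\pi_F(Y_b)\to\pi_F(Y)\to\pi_F(B)\to1\]
is exact. The sequence of \'etale fundamental groups is exact as well. Indeed, by Riemann's existence theorem it is the completion of a topological sequence of the same shape. Either $Y\cong Y_b\times B$, or $\hpi(Y_b)$ has trivial center and \cite{And} applies. The claim for $Y$ follows from a diagram chase and the right exactness of completion.
\end{proof}

\begin{Prop}\label{prop:maps}
Let $F$ and $G$ be Weil realizations of complex type.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $k$ is algebraically closed. Then $\map(F,G)$ is contractible if $\Pi_F(X)\subseteq\Pi_G(X)$ inside $\hPi(X)$ for all towers $X$, and it is empty otherwise.
\item For any $k$, every morphism $F\to G$ is an equivalence. The space $\map(F,F)$ is a discrete group $\Aut(F)$, which embeds into $\Gal(L_F/k)$.
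\end{enumerate}
\end{Prop}
\begin{proof}
For (i), restrict to towers by Lemma~\ref{lem:towers}. The functor $X\mapsto X(k)$ is corepresented by the point, so it has a contractible space of maps to $F$ and to $G$. These maps are effective epimorphisms. By asphericity, their \v Cech nerves are the nerves of $\Pi_F$ and $\Pi_G$. So $\map(F,G)$ is the set of natural functors $\Pi_F\to\Pi_G$ that are the identity on objects. Such a functor commutes with path lifting, because finite \'etale covers of towers are towers. Hence it commutes with the embeddings into $\hPi$, which proves (i).

Suppose that the inclusion holds. On punctured lines over $k$ it is an equality, by (F2). By (C) and (E), the morphism $F\to G$ is then an equivalence on towers, and hence everywhere. Part (ii) now follows from Lemma~\ref{lem:const}(iii).
\end{proof}

\begin{Prop}\label{prop:aut}
Let $k$ be $\R$ or algebraic over $\Q$. Then $\Aut(F)$ acts faithfully on $H_1F(\Gm)\cong\Z$. In particular it has order at most two.
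\end{Prop}
\begin{proof}
Let $\sigma\in\Aut(F)\subseteq\Gal(L/k)$, and let $X\in\Sm_k$ have a rational base point $x$. The automorphism $\sigma$ commutes with the realization of every finite \'etale $Y\to X$, and it acts on $F(Y_x)=Y_x(L)$ through $L$. So $\pi_1F(X)\to\hpi(X_L)$ is equivariant for the Galois action on the target.

Suppose that $\sigma$ acts trivially on $H_1F(\Gm)$. By Lemma~\ref{lem:basic}(ii) it acts trivially on $H_1F(T)$. By (F3) it is inner on $\pi_1F(T)$, hence on $\hpi(T_L)$. The outer action of $\Gal(\Qbar/\Q)$ on this group is faithful \cite{Bel}. So $\sigma$ fixes $\Qbar$, and $\sigma=1$ because $L=k\cdot\Qbar$.
\end{proof}

\subsection{The homotopy fixed points of an involution}\label{Subsect:fixed}

In this subsection, the base field is a real closed subfield $R\subseteq\R$. We assume that $\Aut(F)=\Gal(R[i]/R)=C_2$. By Proposition~\ref{prop:maps}(ii) this is a coherent action of $C_2$ on $F$. As in the last proof, it is compatible with the Galois action on \'etale fundamental groups. Put
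\[G(X)=F(X)^{hC_2}.\]
We do not claim that $G$ is a realization. It does preserve finite products and satisfy (C) and (E). It receives a natural map $X(R)\to G(X)$, which is an equivalence when $X$ is finite \'etale over $R$.

\begin{Lemma}\label{lem:fixedline}
Let $U=\A^1_R\setminus D$ be a punctured line over $R$. Then $G(U)$ is discrete. The group $G(\Gm)$ has order two, and $R^\times\to G(\Gm)$ is the sign. Two points of $U(R)$ in the same interval of $U(\R)$ have the same image in $G(U)$.
\end{Lemma}
\begin{proof}
Let $N=\pi_1F(U)$. It is free, and has index two in $\Gamma=\pi_1(F(U)_{hC_2})$. Let $\Gamma$ act on a tree $\widetilde Y$ as in (F6). The finite $C_2$-graph $Y=\widetilde Y/N$ is a model for $F(U)$ with its action.

The space $Y^{hC_2}$ is the disjoint union of the classifying spaces of the centralizers $C_N(s)$, where $s$ runs over the $N$-conjugacy classes of involutions in $\Gamma$. Stabilizers in $\Gamma$ have order at most two, so $Y^{C_2}$ is the disjoint union of the $\widetilde Y^s/C_N(s)$. Each $\widetilde Y^s$ is a non-empty tree. Hence $G(U)\simeq Y^{C_2}$.

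The action on $Y\setminus Y^{C_2}$ is free and $Y$ is a graph. So $G(U)\to F(U)$ induces isomorphisms on Borel cohomology in degrees at least two. By the K\"unneth formula, this gives natural isomorphisms
\[H^2_{C_2}(F(U);\Z)\cong H^0(G(U);\Z/2),\qquad H^3_{C_2}(F(U);\Z)\cong H^1(G(U);\Z/2).\]
On the other hand, a point of $U(R)$ is fixed, so
\[H^n_{C_2}(F(U);\Z)\cong H^n(C_2;\Z)\oplus H^{n-1}(C_2;H^1F(U)).\]
By Lemma~\ref{lem:basic}(ii) and Galois equivariance, $H^1F(U)$ is the sum of a free $\Z[C_2]$-module and one copy of the sign representation for each $a\in D(R)$. The copy for $a$ is pulled back from $\Gm$ along $x-a$.

Taking $n=3$ shows that the graph $G(U)$ has contractible components. Taking $n=2$ shows that it has $|D(R)|+1$ of them. It also shows that the $\Z/2$-valued functions on $G(U)$ are spanned by the constants and the functions pulled back from $G(\Gm)$ along the maps $x-a$. So these maps separate the points of $G(U)$.

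The homomorphism $R^\times\to G(\Gm)\cong\Z/2$ kills the squares, which are the positive elements. It does not kill $-1$, since the fiber of the squaring map over $-1$ is $G(\Spec R[i])=\emptyset$. So it is the sign, and the last claim follows.
\end{proof}

\begin{Lemma}\label{lem:components}
Let $X$ be smooth and affine over $R$. Two points of $X(R)$ in the same component of $X(\R)$ have the same image in $\pi_0G(X)$.
\end{Lemma}
\begin{proof}
Suppose first that $X$ is a curve. As $X(R)$ is dense in $X(\R)$, it suffices to show that $X(R)\to\pi_0G(X)$ is constant near each $z\in X(\R)$. By Lemma~\ref{lem:towers}, we may assume that there is a finite \'etale map $f:X\to U$ to a punctured line.

Choose a regular function $h$ on $X$ that is positive at $z$, negative at the other real points of the fiber through $z$, and non-zero at the non-real points of this fiber. These conditions are open, so $h$ can be chosen over $R$. After shrinking $U$, the function $h$ is a unit. Let $I$ be the interval of $U(\R)$ that contains $f(z)$. Over $I$, the locus $h>0$ is exactly the sheet through $z$.

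Let $x,y$ be $R$-points of this sheet. By Lemma~\ref{lem:fixedline}, $f(x)$ and $f(y)$ are joined by a path in $G(U)$. By (C), this path lifts to a path in $G(X)$ from $x$ to some $R$-point $y'$ over $f(y)$. Applying $h:G(X)\to G(\Gm)$ gives $h(y')>0$. So $y'=y$.

In general, the two points are joined by a semialgebraic path defined over $R$ \cite[\S\S2.5 and 5.3]{BCR}. The Zariski closure of its image has dimension at most one. After subdividing at finitely many $R$-points, each non-constant piece lifts to the normalization of this closure. The claim follows from the case of curves.
\end{proof}

\begin{Prop}\label{prop:realmap}
There is a morphism $\rR\to F$ of realizations over $R$.
\end{Prop}
\begin{proof}
Let $G_0(X)\subseteq G(X)$ be the union of the components that meet $X(R)$. This is a subfunctor of $G$.

For a tower $X$, the space $G_0(X)$ is discrete. Indeed, let $Y\to B$ be a step in a tower, and let $y\in Y(R)$ lie over $b$. The component of $b$ in $G(B)$ is contractible by induction. The fiber $G(Y_b)$ is discrete, either because $Y_b$ is finite \'etale or by Lemma~\ref{lem:fixedline}. So the component of $y$ is contractible. The same induction shows that $X(\R)$ has contractible components. Each of them contains an $R$-point.

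By Lemma~\ref{lem:components}, we obtain natural maps on towers
\[\rR(X)\simeq\pi_0X(\R)\longrightarrow\pi_0G_0(X)\simeq G_0(X)\longrightarrow F(X).\]
The first arrow is a transformation between set-valued functors, so no coherence is left to check. The composite extends to $\Sm_R$ by Lemma~\ref{lem:towers}(ii).
\end{proof}

\subsection{The category of Weil realizations}\label{Subsect:main}

\begin{Lemma}\label{lem:weilres}
Let $k\subseteq\R$. If there is a morphism $\rR\to F$, then $F\simeq\rC$. For $k=\Q$ we have $\map(\rR,\rC)\simeq\ast$.
\end{Lemma}
\begin{proof}
Let $K=k(i)\subseteq\C$, and choose $\iota:K\to L_F$. By Lemma~\ref{lem:towers} we may compute mapping spaces on affine schemes. There, base change $p^*$ has a right adjoint $p_*$, the Weil restriction. So
\[\map(\rR,F)\simeq\map(\rR,F_\iota\circ p^*)\simeq\map(\rR\circ p_*,F_\iota).\]
As $(p_*X)(\R)=X(\C)$, we have $\rR\circ p_*\simeq(\rC)_K$. By Lemma~\ref{lem:const}(iii), $\map(\rR,F)$ is thus the space of morphisms $\rC\to F$ that carry $i$ to $\iota(i)$. The first claim follows from Proposition~\ref{prop:maps}(ii). For the second, Proposition~\ref{prop:aut} shows that $\Aut(\rC)$ consists of the identity and complex conjugation. Only the identity fixes $i$.
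\end{proof}

\begin{thm}\label{thm:complex}
Let $k$ be $\R$ or algebraic over $\Q$. Let $F$ be any Weil realization over $k$ with an endomorphism $\sigma$ that is not homotopic to the identity. Then $F\simeq\rC$ for a unique embedding $k\to\R$, and $\sigma$ corresponds to complex conjugation.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:Gm} and Theorem~\ref{thm:real}, $F$ is of complex type. By Proposition~\ref{prop:aut}, $\sigma$ is the only non-trivial automorphism of $F$, and it is an involution of the algebraically closed field $L_F$. Its fixed field $R$ is real closed by the Artin--Schreier theorem. Since $R$ is $\R$ or algebraic over $\Q$, it has a unique embedding into $\R$.

By Lemma~\ref{lem:const}(iii), $\sigma$ is an automorphism of $F_R$. Proposition~\ref{prop:realmap} gives a morphism $\rR\to F_R$, and Lemma~\ref{lem:weilres} gives $F_R\simeq\rC$. Composing with base change from $k$ gives $F\simeq\rC$. Under any such equivalence, $\sigma$ corresponds to complex conjugation. So the ordering of $k$ must be the one induced from $R$, which proves uniqueness.
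\end{proof}

\begin{Rmk}
For a number field, the complex points at a non-real place also form a Weil realization. By Theorem~\ref{thm:complex}, it has no non-trivial endomorphism unless it is equivalent to the one at a real place.
\end{Rmk}

\begin{thm}\label{thm:category}
The category of Weil realizations over $\Q$ is equivalent to $\mathsf{Orb}(C_2)^{\mathsf{op}}\amalg\mathcal E$ for a set $\mathcal E$. The first summand is spanned by $\rR$ and $\rC$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:real}, $\rR$ is the only object of real type, and $\map(\rR,\rR)\simeq\ast$. We have seen that $\map(\rC,\rC)\simeq C_2$ and $\map(\rR,\rC)\simeq\ast$. Evaluation on $\Spec\Q(i)$ shows that no object of complex type maps to $\rR$.

Let $F\not\simeq\rC$ be of complex type. Its space of endomorphisms is contractible, by Proposition~\ref{prop:maps} and Theorem~\ref{thm:complex}. It receives no map from $\rR$, by Lemma~\ref{lem:weilres}. It has no map to or from an inequivalent object of complex type, by Proposition~\ref{prop:maps}.
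\end{proof}

\section{Realizations without symmetries}\label{Sect:GT}

We now relate the set $\mathcal E$ to the Grothendieck--Teichm\"uller group. In this section the base field is $\Qbar\subseteq\C$, and $F$ is a Weil realization, necessarily of complex type. We write $\Pi_\tp$ and $\pi_\tp$ for the groupoid and the groups attached to $\rC$. We show that $F\simeq\rC$ can be tested on the single curve $T$ (Subsection~\ref{Subsect:T}). We then compare $\pi_F(T)$ with $\pi_\tp(T)$ (Subsections~\ref{Subsect:peripheral} and~\ref{Subsect:element}).

\subsection{Recollections on surface groups and configuration spaces}

Let $U=\A^1\setminus S$ with $|S|\geq2$. The first projection makes $U^2\setminus\Delta$ a punctured line over $U$, with fiber $U\setminus\{x\}$ over $x$.

By the Dehn--Nielsen--Baer theorem, the pure mapping class group of $U(\C)$ is the group of outer automorphisms of $\pi_\tp(U)$ that fix the conjugacy class of each oriented peripheral loop \cite[Thm.~8.8]{FM}. The Birman sequence says that monodromy identifies $\pi_\tp(U)$ with the kernel of the map from the pure mapping class group of $U\setminus\{x\}$ to that of $U$ \cite[Thm.~4.6]{FM}. We need three further results.

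\begin{thm}[\cite{Asa}]\label{thm:asada}
The monodromy map $\hpi(U)\to\Out(\hpi(U\setminus\{x\}))$ is injective.
\end{thm}

\begin{thm}[\cite{Wil}]\label{thm:wilton}
A limit group with the same profinite completion as the fundamental group of a closed surface is isomorphic to that fundamental group.
\end{thm}

\begin{thm}[\cite{HMM}]\label{thm:HMM}
For $M=T^2\setminus\Delta=M_{0,5}$, we have $\Out(\hpi(M))=\GT\times\Sigma_5$. Here $\Sigma_5$ acts by automorphisms of $M$, and the action of $\GT$ lifts its outer action on $\hpi(T)$.
\end{thm}

\subsection{Reduction to the thrice-punctured line}\label{Subsect:T}

\begin{Prop}\label{prop:criterion}
If $\pi_F(T)$ and $\pi_\tp(T)$ are conjugate in $\hpi(T)$, then $F\simeq\rC$.
\end{Prop}
\begin{proof}
\textbf{Step 1:} \emph{The groups $\pi_F(U)$ and $\pi_\tp(U)$ are conjugate for every $U=\A^1\setminus S$.} By Belyi's theorem \cite{Bel}, some dense open $V\subseteq U$ is finite \'etale over $T$. As $\hpi(T)=\hpi(V)\cdot\pi_\tp(T)$, we may take the conjugating element in $\hpi(V)$. Intersecting with $\hpi(V)$ shows that $\pi_F(V)$ and $\pi_\tp(V)$ are conjugate. By (F2) they surject onto $\pi_F(U)$ and $\pi_\tp(U)$.\\

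\textbf{Step 2:} \emph{We have $\Pi_F(U)=\Pi_\tp(U)$ if $|S|\geq2$.} An \'etale path from $x$ to $y$ induces an outer isomorphism $\hpi(U\setminus\{x\})\to\hpi(U\setminus\{y\})$, by lifting it to $U^2\setminus\Delta$. If the path lies in $\Pi_F$, then by (E) so does one of its lifts. In that case the isomorphism matches the conjugacy classes of the subgroups $\pi_F$. The same holds for $\Pi_\tp$ and $\pi_\tp$.

Take paths $\gamma\in\Pi_F(U)$ and $\gamma_0\in\Pi_\tp(U)$ from $x$ to $y$, and put $\delta=\gamma_0^{-1}\gamma$. By Step 1, the monodromy of $\delta$ is represented by an automorphism $\theta$ that preserves $\pi_\tp(U\setminus\{x\})$. It fixes the profinite conjugacy class of each peripheral loop, since this is a closed condition that holds for topological $\delta$. By (F1) it fixes the discrete conjugacy classes, so it is a pure mapping class.

The automorphism of $\hpi(U)$ induced by $\theta$ is inner, as the second projection $U^2\setminus\Delta\to U$ shows. By (F1) and (F7), it is also inner on $\pi_\tp(U)$. The Birman sequence shows that $\theta$ is the monodromy of an element of $\pi_\tp(U)$. By Theorem~\ref{thm:asada}, this element is $\delta$. So $\Pi_F(U)\subseteq\Pi_\tp(U)$, and equality follows from (F2).\\

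\textbf{Step 3:} \emph{We conclude.} The equality of Step 2 passes to finite \'etale covers of $U$. By Lemma~\ref{lem:towers}(i), every smooth curve has an open cover by curves of this form.

Let $X$ be a tower. Using local \'etale coordinates, we can deform a path between points of $X(\Qbar)$ to a polygonal path with algebraic vertices. Each segment lies on a smooth curve over $\Qbar$, the preimage of a line. After further subdivision, each segment lies on a curve where $\Pi_\tp=\Pi_F$. Hence $\Pi_\tp(X)\subseteq\Pi_F(X)$, and Proposition~\ref{prop:maps} gives $\rC\simeq F$.
\end{proof}

\subsection{Recovering the peripheral structure}\label{Subsect:peripheral}

The axioms provide no small loops around punctures, so we have to construct them. Let $U=\A^1\setminus S$ with $s=|S|\geq2$, and put $N=\pi_F(U)$.

\begin{Lemma}\label{lem:inertia}
For each $a\in S\cup\{\infty\}$, the group $N$ contains a topological generator $w_a$ of an inertia subgroup of $\hpi(U)$ at $a$.
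\end{Lemma}
\begin{proof}
After a M\"obius transformation we may assume $a=0$, with $\infty$ still a puncture. Let $\nu:N\to\pi_F(\Gm)\cong\Z$ be induced by the inclusion. Let $x\in\widehat N=\hpi(U)$ be a topological loop around $0$.

For $e\geq1$, let $V_e\to U$ be the cover given by the $e$-th power map. Then $N_e=\pi_F(V_e)$ equals $\nu^{-1}(e\Z)$. Let $K_e$ be the kernel of $N_e\to\pi_F(V_e\cup\{0\})$. This map is onto by (F2), and it lowers the rank by one. By (F3), $K_e$ is the normal closure in $N_e$ of one element $v_e$.

By Proposition~\ref{prop:completion}, the closure $\overline{K}_e$ is the kernel of the corresponding map of \'etale fundamental groups, and $K_e=N\cap\overline{K}_e$. As the cover is totally ramified at $0$, the group $\overline K_e$ is the closed normal subgroup of $\widehat N$ generated by $x^e$. So $K_e$ is normal in $N$, and we may assume $\nu(v_e)=e$.

By (F4), every $N$-conjugate of $v_e$ is $N_e$-conjugate to $v_e^{\pm1}$. Applying $\nu$ shows that the sign is positive. So the centralizer of $v_e$ in $N$, which is cyclic, surjects onto $N/N_e=\Z/e$. Together with $\nu(v_e)=e$, this gives $v_e=u_e^e$ for an element $u_e$ with $\nu(u_e)=1$.

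The group $N/\ncl{u_e^e}=N/K_e$ is virtually free. By (F5) and (F6), the group $N/\ncl{u_e}$ is free. Its abelianization shows that its rank is $s-1$. It surjects onto $N/K_1$, since $K_e\subseteq K_1$ and $N/K_1$ is torsion-free. The latter group is also free of rank $s-1$, so $\ncl{u_e}=K_1=\ncl{u_1}$ by (F1). By (F4), $u_e$ is conjugate to $w=u_1$.

Thus $w^e\in\overline K_e$ for every $e$. The quotient $\widehat N/\overline K_e$ is the free profinite product of $\langle x\rangle\cong\Z/e$ and a free profinite group. By (F8), $w$ is conjugate to a power of $x$ in this quotient. The group $\widehat N$ is the limit of these quotients. By compactness, $w$ is conjugate to $x^\lambda$ for some $\lambda\in\widehat\Z$. Finally $\lambda$ is a unit, because $\nu(w)=1$.
\end{proof}

By Lemma~\ref{lem:basic}(ii), after inverting some of the $w_a$, the classes of the $w_a$ with $a\in S$ form a basis of $H_1(N)$, and the sum of all $s+1$ classes is zero.

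\begin{Lemma}\label{lem:planar}
There is an isomorphism $N\cong\pi_\tp(U)$ that sends each $w_a$ to a conjugate of the positive loop around $a$.
\end{Lemma}
\begin{proof}
Let $\Gamma$ be the double of $N$ along the $\langle w_a\rangle$. That is, $\Gamma$ is the fundamental group of the graph of groups with two vertex groups $N$, joined by $s+1$ edge groups $\langle w_a\rangle$. Its profinite completion depends only on $\widehat N$ and on the conjugacy classes of the closures of the $\langle w_a\rangle$. By Lemma~\ref{lem:inertia}, it is the completion of the fundamental group of the closed orientable surface of genus $s$.

By their homology classes, the $\langle w_a\rangle$ are maximal cyclic and pairwise non-conjugate. So $\langle N,t_a\mid[t_a,w_a]\rangle$ is an iterated extension of centralizers of a free group, and its finitely generated subgroups are limit groups \cite{CG}. It is the fundamental group of a graph of groups with one vertex and $s+1$ loops. Identifying the two vertices of the double gives an immersion into this graph of groups. So $\Gamma$ embeds, and it is a limit group.

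By Theorem~\ref{thm:wilton}, $\Gamma$ is the surface group of genus $s$. A minimal splitting of a closed orientable surface group over cyclic subgroups is dual to a family of disjoint simple closed curves \cite[Thm.~III.2.6]{MS}. Hence $N$ is the fundamental group of a compact orientable surface whose $s+1$ boundary circles represent the $w_a^{\pm1}$. As $N$ has rank $s$, this surface is planar. The homology classes of the $w_a$ sum to zero, so all of them are oriented compatibly with one orientation of the surface.
\end{proof}

\subsection{The Grothendieck--Teichm\"uller element of a realization}\label{Subsect:element}

\begin{Prop}\label{prop:GT}
There is $g\in\GT$ such that $\pi_F(T)$ is conjugate to $g(\pi_\tp(T))$.
\end{Prop}
\begin{proof}
Consider the punctured line $M\to T$, with fiber $U=T\setminus\{x\}$. It gives exact sequences
\[1\to N\to P\to Q\to1,\qquad1\to N_\tp\to P_\tp\to Q_\tp\to1\]
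of the groups $\pi_F$ and $\pi_\tp$. The pure mapping class group of $T$ is trivial, so $Q_\tp$ is the pure mapping class group of $U$. Hence $P_\tp$ is the preimage of $Q_\tp$ in $\Aut(N_\tp)$.\\

\textbf{Step 1:} \emph{$P$ embeds into $P_\tp$.} The map $Q\to\Out(N)$ is injective by Theorem~\ref{thm:asada}. As $N$ has trivial center, $P\to\Aut(N)$ is injective too. Elements of $P$ fix the conjugacy class of each $w_a$ in $\widehat N$, hence in $N$ by (F1). The isomorphism $N\cong N_\tp$ of Lemma~\ref{lem:planar} therefore induces injections $P\to P_\tp$ and $Q\to Q_\tp$.\\

\textbf{Step 2:} \emph{These injections are onto.} The quotient of $N$ by the squares of the four $w_a$ is $\Z^2\rtimes\{\pm1\}$. The action on $\Z^2$, defined up to sign, identifies $Q_\tp$ with the congruence subgroup $\overline\Gamma(2)\subseteq\mathrm{PSL}_2(\Z)$. This is the monodromy of the Legendre family.

The completion $\widehat\Z^2$ is a subquotient of $\hpi(U)$ defined by the inertia subgroups alone. It is therefore the same for $F$ and for $\rC$. The inertia subgroups of $\hpi(T)$ act on it unipotently up to sign, because the topological peripheral loops do.

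By Lemma~\ref{lem:planar} for $T$, the group $Q$ has a basis $q_0,q_1$ such that $q_0$, $q_1$ and $q_0q_1$ lie in inertia subgroups. Their images in $\overline\Gamma(2)$ are thus parabolic, and the first two do not commute. After conjugation in $\mathrm{PGL}_2(\R)$, those two are
\[\begin{pmatrix}1&2\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\c&1\end{pmatrix},\qquad c\neq0.\]
Their product has trace $2+2c=\pm2$, so $c=-2$. The image of $Q$ is then a conjugate of $\overline\Gamma(2)$ contained in $\overline\Gamma(2)$. The two groups have the same covolume, so they are equal.\\

\textbf{Step 3:} \emph{We conclude.} We now have an isomorphism $P_\tp\cong P$. By Proposition~\ref{prop:completion}, it extends to an automorphism of $\hpi(M)$ that carries the subgroup $P_\tp$ onto the subgroup $P$. The group $\Sigma_5$ preserves the conjugacy class of $P_\tp$. So by Theorem~\ref{thm:HMM}, $P$ is conjugate to $g(P_\tp)$ for some $g\in\GT$. Projecting to $T$ gives the claim.
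\end{proof}

\begin{thm}\label{thm:GT}
Let $F$ be a Weil realization of complex type over $\Q$. Choose an isomorphism $L_F\cong\Qbar$, and let $g\in\GT$ be given by Proposition~\ref{prop:GT} for $F_{\Qbar}$. If $g\in\Gal(\Qbar/\Q)$, then $F\simeq\rC$. In particular, $\mathcal E$ is empty if $\GT=\Gal(\Qbar/\Q)$.
\end{thm}
\begin{proof}
Changing the isomorphism $L_F\cong\Qbar$ by a Galois element moves $\pi_F(T)\subseteq\hpi(T)$ by the action of that element. If $g$ is Galois, we may therefore assume that $\pi_F(T)$ is conjugate to $\pi_\tp(T)$. Proposition~\ref{prop:criterion} gives $F_{\Qbar}\simeq\rC$. Composing with base change from $\Q$ gives $F\simeq\rC$.
\end{proof}

\section{Complex realization is not a localization}\label{Sect:loc}

For motivic spectra, the analogous statement reflects the non-triviality of the motivic Galois group \cite{Ayo}. For motivic spaces, the Hodge theory of $H^1$ gives an explicit obstruction.

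\begin{thm}\label{thm:notloc}
The right adjoint $r_*$ of $\rC:\Spc(\C)\to\Spc$ is not fully faithful.
\end{thm}
\begin{proof}
We have $(r_*Z)(X)=\map(X(\C),Z)$. Let $Z$ be the classifying space of the discrete group $\R$. Then $(r_*Z)(X)$ is the groupoid of torsors under the constant sheaf $\R$ on $X(\C)$.

Choose a smooth compactification of $X$ with normal crossings boundary. Let $W(X)$ be the real vector space of global logarithmic $1$-forms with real residues. Such forms are closed, and $W(X)$ is independent of the compactification and functorial in $X$ \cite[\S3.2]{Del}. The map
\[W(X)\longrightarrow H^1(X(\C);\R),\qquad\omega\longmapsto[\operatorname{Im}\omega]\]
is an isomorphism. Indeed, it maps the forms without poles isomorphically onto $H^1$ of the compactification. On the quotients, both sides are identified by the residues with the real boundary divisors of trivial cohomology class.

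For $\omega\in W(X)$, let $\mathcal P_\omega$ be the torsor of local primitives of $\operatorname{Im}\omega$. Every torsor $\mathcal P$ is isomorphic to $\mathcal P_\omega$ for a unique $\omega$. For connected $X$, the set $\mathsf{Isom}(\mathcal P_\omega,\mathcal P)$ is an $\R$-torsor. Let $\varepsilon(\mathcal P)$ be the constant torsor on $X(\C)$ with this fiber. For general $X$, define $\varepsilon$ componentwise. The canonical isomorphisms $f^*\mathcal P_\omega\cong\mathcal P_{f^*\omega}$ are compatible with composition, so $\varepsilon$ is an endomorphism of $r_*Z$.

On sections over the point, $\varepsilon$ is the identity of $Z$. If $r_*$ were fully faithful, $\varepsilon$ would therefore be homotopic to the identity. But it acts by zero on $\pi_0\bigl((r_*Z)(\Gm)\bigr)=H^1(\C^\times;\R)\neq0$.
\end{proof}

\section*{Index of notation}

\begin{center}
\begin{tabular}{lll}
(C), (E), (D) & Covering, Ehresmann and dimension axioms & Introduction\\
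$\mathcal E$ & Set of isolated Weil realizations over $\Q$ & \ref{thm:category}\\
$F_\iota$, $F_K$ & Extension of $F$ to a field $K$ of constants & \ref{lem:const}\\
$\GT$ & Profinite Grothendieck--Teichm\"uller group & \ref{thm:HMM}\\
$L_F$ & Field of constants of $F$ & \ref{lem:const}\\
$\ell$, $r_\alpha$ & Real-\'etale localization, and its stalk at an ordering & \S\ref{Subsect:ret}\\
$M$, $T$ & The varieties $M_{0,5}$ and $\A^1\setminus\{0,1\}$ & \ref{thm:HMM}\\
$\Pi_F$, $\pi_F$ & Fundamental groupoid and group attached to $F$ & \ref{constr:Pi}\\
$\hPi$, $\hpi$ & \'Etale fundamental groupoid and group & \ref{constr:Pi}\\
$\rR$, $\rC$ & Real and complex Betti realizations & Introduction\\
$\Sper$ & Real spectrum & \S\ref{Subsect:ret}
\end{tabular}
\end{center}

\end{document}
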